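# A short proof of the Comets–Fernández–Ferrari perfect simulation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comets, Fernández and Ferrari proved that a chain with infinite memory is a finitary function of i.i.d. uniform variables when its memory decays fast enough, and they bounded the regeneration time. We give a short, self-contained proof of their whole theorem, including the decay rates that they quote from earlier work. Cutting an interval at one point gives the exact law of the regeneration time, and every estimate follows from that formula. The proof uses no coupling of auxiliary chains, no recurrence theory, and no renewal or ergodic theorem.

## 1. The theorem

Let $G$ be a finite or countable alphabet. A *history* is a sequence $w=(w_{-1},w_{-2},\dots)$ of letters. Let $P(g\mid w)$ be a probability kernel from histories to $G$. A process $(X_n)_{n\in\mathbb Z}$, or its law, is *compatible* with $P$ if for all $n$ and $g$,
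$$
\mathbb P(X_n=g\mid X_j,\ j<n)=P(g\mid X_{n-1},X_{n-2},\dots)\quad\text{a.s.}
$$

For $k\ge0$ put
$$
a_k(g\mid w)=\inf\{P(g\mid z): z_{-i}=w_{-i}\text{ for }1\le i\le k\},
$$
$$
A_k(w)=\sum_{g\in G}a_k(g\mid w),\qquad a_k=\inf_w A_k(w).
$$
These quantities lie in $[0,1]$ and are nondecreasing in $k$. Put $\beta_m=a_0a_1\cdots a_m$ and $\beta=\lim_m\beta_m$.

Let $U=(U_n)_{n\in\mathbb Z}$ be i.i.d. and uniform on $[0,1)$. Time intervals are sets of integers, and $[s,\infty]$ means $\{s,s+1,\dots\}$. For $s\in\mathbb Z$ and $s\le t\le\infty$, the *regeneration time* is
$$
\tau[s,t]=\max\{m\le s:\ U_n<a_{n-m}\text{ for all }n\in[m,t]\},
$$
with $\max\emptyset=-\infty$.

The *house-of-cards chain* starts at $0$. From $x$ it moves to $x+1$ with probability $a_x$, and to $0$ otherwise. Let $\rho_m$ be the probability that it is at $0$ at time $m$.

**Theorem** (Comets, Fernández and Ferrari [2, Section 4]). *Suppose that $\sum_m\beta_m=\infty$.*

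**(i)** *For every finite interval $[s,t]$, we have $\tau[s,t]>-\infty$ almost surely.*

**(ii)** *There is a measurable map $\Phi:[0,1)^{\mathbb Z}\to G^{\mathbb Z}$ such that the law of $\Phi(U)$ is stationary and compatible with $P$.*

**(iii)** *For every finite interval $[s,t]$, if $v\in[0,1)^{\mathbb Z}$ agrees with $U$ on $[\tau[s,t],t]$, then $\Phi(v)$ agrees with $\Phi(U)$ on $[s,t]$.*

**(iv)** *For every finite interval $[s,t]$ and every $m\ge0$,*
$$
\mathbb P(s-\tau[s,t]>m)\le\sum_{i=0}^{t-s}\rho_{m+i}.
$$
*If $1-a_k$ decays exponentially, so does $\rho_k$. If $1-a_k$ is of order $k^{-\gamma}$ with $\gamma>1$, so is $\rho_k$.*

**(v)** *If $\beta>0$, then (i), (iii) and (iv) also hold for $t=\infty$.*

## 2. Earlier proofs and what is new

**The original proof.** The proof in [2] builds on the regenerative construction of Ferrari, Maass, Martínez and Ney [5]. It has four stages.

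1. It starts a house-of-cards chain at every integer time and couples all these chains. Monotonicity and coalescence of this family express $\tau[s,t]$ through the zeros of the chains.
2. It deduces finiteness from the classification of the chain. Part (i) relies on the limit theorem that return probabilities tend to zero in a null recurrent chain.
3. It constructs each coordinate of $\Phi$ forward from its own regeneration time, and checks that these constructions are consistent.
4. It quotes the decay rates from the appendix of Bressaud, Fernández and Galves [1].

**Later work.** De Santis and Piccioni [4] recast stage 3 using iterated update functions and a closure argument in the space of histories. They obtain the finiteness in (v) from the ergodic theorem, and quote [2] for (i). The papers [3, 6, 10] study other algorithms under weaker hypotheses.

The variable $1-\tau[0,0]$ is also the range of the "firework" rumour process. Its finiteness, law and mean have been obtained by renewal theory in [11], [7] and [9], respectively.

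The shortest route I know to (i) alone is the Kesten–Kellerer criterion, as presented by Zerner [13]. It applies the Green function test for recurrence to another auxiliary chain, $R_n=\max(R_{n-1}-1,W_n)$ with $W_n$ i.i.d. That argument takes a few lines, but it does not give the bound or the rates in (iv).

**What is new.** The contribution is the proof. We derive one formula, (1) below, directly from the definition of $\tau$, and use it for all the probabilistic assertions.

| Step | Earlier proofs | This proof |
|---|---|---|
| Law of $\tau$ | Coupled family of chains | One cut into two independent events |
| Finiteness in (i) | Limit theorem, or recurrence of a second chain | A one-line inequality, with an explicit rate |
| Finiteness in (v) | Transience, or the ergodic theorem | The same inequality with the two sequences exchanged |
| Construction of $\Phi$ | Consistency check, or closure argument | The recursion is the definition |
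| Decay rates | Quoted from [1] | Two short inductions, one using Minkowski's inequality |

Several ingredients are borrowed. The update function in Section 4 is that of [5, 2]. Viewing the process as having a random finite memory goes back at least to Kalikow [12], and backward recursive evaluation appears in [2] for a linear example. For the house-of-cards chain, identity (2) is the classical last-exit decomposition, which also appears in [1]. Formula (4) could therefore be extracted from [2] and [1] as well. The exponential estimate is the standard one for a defective renewal equation.

Sections 3–5 contain the complete proof and use none of the cited results.

## 3. The regeneration time

The hypothesis $\sum_m\beta_m=\infty$ forces $a_0>0$. It also forces $a_k\uparrow1$, since $\beta_m\le(\sup_k a_k)^{m+1}$. Hence
$$
K(u)=\min\{k\ge0:u<a_k\}
$$
is finite for every $u\in[0,1)$.

Say that site $n$ *needs* the $K(U_n)$ sites immediately before it. Call an interval *closed* if it contains every site needed by any of its sites. The empty interval is closed.

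Since $U_n<a_{n-m}$ is equivalent to $n-K(U_n)\ge m$, the time $\tau[s,t]$ is the largest $m\le s$ for which $[m,t]$ is closed. An interval of $n$ sites is closed with probability
$$
b_n=a_0a_1\cdots a_{n-1}\qquad(b_0=1).
$$
Note that $b_n\downarrow\beta$ and $\sum_n b_n=\infty$.

For $j\ge0$ put
$$
r_j=\mathbb P(\tau[j,j]\le0)=\mathbb P(\tau[0,0]\le-j).
$$
The second expression, which comes from translation invariance, shows that $r_j$ is nonincreasing.

**Lemma.** *For $0\le s\le t<\infty$,*
$$
\mathbb P(\tau[s,t]\le0)=\sum_{j=s}^{t}r_j\,b_{t-j}.\tag{1}
$$

*Proof.* Write $(j,t]=\{j+1,\dots,t\}$. Let $L$ be the least $j\in[0,t]$ for which $(j,t]$ is closed. It exists because $j=t$ qualifies. By definition, $\tau[s,t]\le0$ if and only if $L\ge s$.

If $(j,t]$ is closed and $i<j$, then $(i,t]$ is closed exactly when $(i,j]$ is. Indeed, sites in $(j,t]$ need nothing outside $(j,t]$, and sites in $(i,j]$ need only earlier sites. Therefore
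$$
\{L=j\}=\{\text{no }(i,j]\text{ with }0\le i<j\text{ is closed}\}\cap\{(j,t]\text{ is closed}\}.
$$
The first event on the right is $\{\tau[j,j]\le0\}$, and it depends only on $U_1,\dots,U_j$. The second depends only on $U_{j+1},\dots,U_t$. Thus $\mathbb P(L=j)=r_jb_{t-j}$. Sum over $j\in[s,t]$. ∎

For $s=0$ the event in (1) is certain, so
$$
\sum_{j=0}^{n}r_j\,b_{n-j}=1\qquad(n\ge0).\tag{2}
$$
Since $b_0=1$, these equations determine $r_0,r_1,\dots$ one after another. The numbers $\rho_j$ satisfy the same equations, because $\rho_jb_{n-j}$ is the probability that the house-of-cards chain's last visit to $0$ during $[0,n]$ occurs at time $j$. Hence $r_j=\rho_j$ for all $j$.

Both sequences in (2) are nonincreasing. Using first $r_j\ge r_n$, and then $b_{n-j}\ge\beta$, we obtain
$$
\rho_n\sum_{j=0}^n b_j\le1,\qquad\qquad\beta\sum_{j=0}^n\rho_j\le1.\tag{3}
$$

**Proof of the bound in (iv).** Translate $[s,t]$ to $[m,m+t-s]$ and apply (1):
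$$
\mathbb P(s-\tau[s,t]\ge m)=\sum_{i=0}^{t-s}\rho_{m+i}\,b_{t-s-i}\le\sum_{i=0}^{t-s}\rho_{m+i}.\tag{4}
$$

**Proof of (i).** Since $\sum_j b_j=\infty$, the first inequality in (3) gives $\rho_n\to0$. Let $m\to\infty$ in (4).

**The same two statements for $t=\infty$.** Suppose $s-\tau[s,\infty]\ge m$. Then none of the finitely many intervals $[j,\infty]$ with $s-m<j\le s$ is closed. Each failure is witnessed by a single site, so $s-\tau[s,t]\ge m$ for all large finite $t$. By Fatou's lemma and (4),
$$
\mathbb P(s-\tau[s,\infty]\ge m)\le\sum_{i\ge0}\rho_{m+i}.
$$
If $\beta>0$, the second inequality in (3) gives $\sum_j\rho_j\le1/\beta$. The right side then tends to $0$ as $m\to\infty$, so $\tau[s,\infty]>-\infty$ almost surely.

## 4. The map $\Phi$

**One step.** Fix an enumeration of $G$, and set $a_{-1}(g\mid w)=A_{-1}(w)=0$. For each history $w$ and each $k\ge0$, cut $[A_{k-1}(w),A_k(w))$ into consecutive half-open pieces labelled by the letters in order. Give the piece labelled $g$ the length $a_k(g\mid w)-a_{k-1}(g\mid w)$.

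Since $a_k\le A_k(w)\le1$ and $a_k\to1$, the pieces for all $k$ together tile $[0,1)$. Let $F(u;w)$ be the label of the piece containing $u$.

The pieces labelled $g$ have total length $\lim_k a_k(g\mid w)\le P(g\mid w)$. Both sides sum to $1$ over $g$, so they are equal. Thus
$$
\mathbb P\big(F(U_0;w)=g\big)=P(g\mid w).\tag{5}
$$

If $K(u)=k$, then $u<A_k(w)$, and the tiling of $[0,A_k(w))$ is determined by $w_{-1},\dots,w_{-k}$. So $F(u;w)$ depends on $w$ only through these letters, and we may write it as $F(u;w_{-1},\dots,w_{-K(u)})$.

**Definition of $\Phi$.** Given a sequence $u\in[0,1)^{\mathbb Z}$, read the equation
$$
x_n=F\big(u_n;\,x_{n-1},\dots,x_{n-K(u_n)}\big)\tag{6}
$$
as a recursive procedure: to evaluate site $n$, first evaluate the sites it needs, if any, and then apply $F$. Let $\Phi(u)(n)$ be the output if this evaluation terminates, and a fixed letter $g_0$ otherwise.

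The map $\Phi$ commutes with the shift, and $\Phi(u)(n)$ depends only on $(u_j)_{j\le n}$. It is also measurable. Indeed, a terminating evaluation is described by finitely many values $K(u_j)$ and $x_j$. There are countably many such descriptions, and each one restricts finitely many coordinates $u_j$ to finite unions of intervals.

**Proof of (iii), for $t\le\infty$.** Let $\tau=\tau[s,t]$ and $i\in[s,t]$. If $\tau=-\infty$, then $v$ and $U$ agree at all sites up to $i$, and the claim holds. Otherwise $[\tau,t]$ is closed, so the evaluation of site $i$ on input $U$ never leaves this interval. Each recursive call moves strictly to the left, so the evaluation terminates, having read only $U_\tau,\dots,U_i$. It therefore runs identically on input $v$.

**Proof of (ii).** The process $X=\Phi(U)$ is stationary because $\Phi$ commutes with the shift. By (i) and the preceding paragraph, almost surely the evaluation of every site terminates. Then (6) says that
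$$
X_n=F(U_n;\,X_{n-1},X_{n-2},\dots)\qquad\text{for all }n.
$$
The past $(X_j)_{j<n}$ is a function of $(U_j)_{j<n}$, so it is independent of $U_n$. Compatibility now follows from (5).

## 5. The decay rates

It remains to prove the last two assertions of (iv). Under either hypothesis, $\sum_k(1-a_k)<\infty$. Since every $a_k$ is positive, this gives $\beta>0$.

Subtracting (2) at $n-1$ from (2) at $n$ gives
$$
\rho_n=\sum_{k=1}^n f_k\,\rho_{n-k}\qquad(n\ge1),\tag{7}
$$
where
$$
f_k=b_{k-1}-b_k=b_{k-1}(1-a_{k-1}),\qquad\sum_{k\ge1}f_k=1-\beta<1.
$$

**Exponential decay.** If $1-a_k$ decays exponentially, the series $\sum_k f_kz^k$ has radius of convergence greater than $1$. By continuity there is $z>1$ with $\sum_k f_kz^k\le1$. Starting from $\rho_0=1$, induction in (7) gives
$$
\rho_n\le\sum_{k=1}^n f_kz^{k-n}\le z^{-n}.
$$

**Power decay.** Suppose $1-a_k=O(k^{-\gamma})$ with $\gamma>1$. Then $C=\sup_k k^\gamma f_k$ is finite. Put $y_n=n\rho_n^{1/\gamma}$ and $\theta=(1-\beta)^{1/\gamma}<1$.

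Apply Minkowski's inequality to $n=(n-k)+k$ with the weights $f_k\rho_{n-k}$, whose sum is $\rho_n$ by (7):
$$
y_n\le\Big(\sum_{k=1}^n f_k\,y_{n-k}^{\gamma}\Big)^{1/\gamma}+\Big(\sum_{k=1}^n k^\gamma f_k\,\rho_{n-k}\Big)^{1/\gamma}
\le\theta\max_{j<n}y_j+(C/\beta)^{1/\gamma}.
$$
The last step uses $\sum_k f_k=1-\beta$ and $\sum_j\rho_j\le1/\beta$. Since $y_0=0$, induction gives $y_n\le(C/\beta)^{1/\gamma}/(1-\theta)$ for all $n$.

In the other direction, the term $k=n$ of (7) gives $\rho_n\ge f_n\ge\beta(1-a_{n-1})$. Altogether,
$$
\beta\,(1-a_{n-1})\ \le\ \rho_n\ \le\ \frac{C}{\beta(1-\theta)^\gamma}\;n^{-\gamma}\qquad(n\ge1).
$$
So $\rho_n$ is of order $n^{-\gamma}$ whenever $1-a_n$ is. This completes the proof of (i)–(v). ∎

## 6. Remarks

**1. The map is the original one.** The sites reached from $n$ by following needs form a closed interval with right endpoint $n$. So the evaluation of site $n$ terminates exactly when $\tau[n,n]>-\infty$. In that case, solving (6) from left to right on $[\tau[n,n],n]$ is the definition in [2]. In the other case both definitions return $g_0$.

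**2. Lower bounds for $a_k$ suffice.** Besides the divergence hypothesis, the proof uses only that $a_k$ is nondecreasing and that $0\le a_k\le A_k(w)$ for all $w$. It applies unchanged to any nondecreasing sequence $0\le a_k^*\le a_k$ with $\sum_m a_0^*\cdots a_m^*=\infty$.

**3. A rate under the bare hypothesis.** The first inequality in (3) reads
$$
\rho_n\le\frac1{1+\beta_0+\dots+\beta_{n-1}},
$$
and it is informative even when $\beta=0$. For example, suppose $a_0>0$ and $1-a_k\le\alpha/k$ for large $k$. Then $b_n\ge cn^{-\alpha}$ for some $c>0$. Hence $\rho_n=O(n^{\alpha-1})$ if $0<\alpha<1$, and $\rho_n=O(1/\log n)$ if $\alpha=1$. For earlier estimates in the nonsummable case, see [8, 7].
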